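\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{quest}{Question}

\newcommand{\CP}{\mathbf{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\x}{\times}
\newcommand{\Sig}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}

\title[Dissolving sums and nullhomologous surgery]{Dissolving symplectic sums and
nullhomologous surgery on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fintushel and Stern proved that for $k=2,\dots,7$ and $k=9$, surgery on nullhomologous
tori in $\CP\#\,k\,\CPb$ produces infinitely many minimal $4$-manifolds of the same
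homeomorphism type. We give a short proof, without pinwheels or Kirby diagrams, which
also covers $k=8$.
\end{abstract}
\maketitle

\section{Introduction}

We know far more about how to construct smooth structures on a $4$-manifold than about
how to pass from one of them to another. The small exotic rational surfaces of Akhmedov
and Park \cite{AP1,AP2} and of Baldridge and Kirk \cite{BK} are a case in point. They
are assembled from products of surfaces, and the standard manifold
$R_k=\CP\#\,k\,\CPb$ appears only at the end, through Freedman's theorem. Fintushel and
Stern \cite{Pin} supplied a direct connection. For $k=2,\dots,7$ and $k=9$ they found
nullhomologous tori in $R_k$ on which surgery produces infinitely many pairwise
nondiffeomorphic minimal manifolds homeomorphic to $R_k$. Our purpose is to give a short
proof of their theorem. It includes the case $k=8$, which \cite{Pin} leaves open. (See
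Theorem~\ref{Main}.)

Since surgery is reversible, it is enough to find a link of tori in some model manifold
such that one choice of surgeries gives $R_k$ and other choices give the exotic family.
The hard part is to recognize $R_k$ up to diffeomorphism. This step was missing in
\cite{FS1}. In \cite{Pin} it is carried out by building a pinwheel decomposition for
each $k$, identifying it by a torus action or by Kirby calculus, and trading handles
between its components. The sequel \cite{FS2} relies on the same decompositions. Baykur
and Sunukjian \cite{BS} connect any two homeomorphic simply connected $4$-manifolds by
a sequence of torus surgeries, but such a sequence does not by itself provide a fixed
nullhomologous link in the first manifold.

The new ingredient here is to allow a few more tori. Our models are symplectic sums of
two pieces along a surface of genus $2$. Surgeries inside the pieces turn them into
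blown-up ruled surfaces over the torus. Further surgeries, on tori in the neck of the
sum, then split the manifold as $\wh Y\#\,\wh Y'\#\,S$, where $S$ is an $S^2$-bundle
over $S^2$. There is no need to identify $\wh Y$ or $\wh Y'$. Indeed, $\wh Y\#\,S$ and
$\wh Y'\#\,S$ are obtained from the ruled surfaces by surgery on loops, and so are
standard; the single summand $S$ therefore dissolves first $\wh Y'$ and then $\wh Y$.
This argument, Proposition~\ref{neck}, does not depend on the gluing map, so it treats
all $k$ at once. The device of using one sphere bundle twice comes from the work of
Mandelbaum \cite{M} and Gompf \cite{G1} on dissolving fiber sums; see also \cite{Bay}.
All the tori involved are Lagrangian in the model, and this alone forces them to be
nullhomologous in $R_k$.

No novelty is claimed for the exotic manifolds. The pieces, and the way their
fundamental groups cancel, come from \cite{G2,AP1,AP2,ABP,BK} (see \cite{K} for a recent
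exposition), and the families come from the reverse engineering of Fintushel, Park, and
Stern \cite{FPS}. We prove what we need about them, and quote only general theorems,
which are stated where they are used.

\section{Families from a Lagrangian torus}\label{Families}

Manifolds are smooth and oriented. A closed $4$-manifold is \emph{minimal} if it
contains no embedded sphere of self-intersection $-1$. A \emph{surgery} on a torus of
self-intersection $0$ removes a neighborhood $T^2\x D^2$ and glues it back in some way;
the new copy of $T^2\x0$ is the \emph{core}. Surgery preserves the Euler characteristic
and the signature. The fundamental group after surgery is a quotient of that of the
complement. Hence \emph{any quotient of the new group in which the old meridians die is
a quotient of the old group.}

Let $\La$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be a marked
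essential simple curve on $\La$, pushed off by the Lagrangian framing. For $n\in\Z$, the
\emph{$n$-surgery} is the one which kills $\lambda+n\mu$. Our tori will be products of
curves in products of surfaces, so the Lagrangian framing will be the product framing.
The $1$-surgery is a Luttinger surgery. Its result is symplectic, with the form
unchanged away from $\La$ \cite{ADK}, and it is minimal if the original manifold is
\cite[Proposition~3.1]{HL}.

\begin{lem}\label{null}
Let $L$ be a link of Lagrangian tori in a closed symplectic $4$-manifold $(Q,\omega)$.
If surgeries of any kind on $L$ produce a simply connected manifold $X$ with $b^+=1$,
then all the core tori are nullhomologous in $X$.
\end{lem}

\begin{proof}
The Poincar\'e dual of $\omega$ has zero intersection with each component of $L$, so it
comes from $H_2(Q\smallsetminus L;\R)$. In $X$ this gives a class of positive square
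orthogonal to the cores. Its orthogonal complement is negative definite, and the cores
have square $0$. They therefore vanish in $H_2(X;\R)$, and $H_2(X;\Z)$ has no torsion.
\end{proof}

The next statement is the reverse engineering principle of \cite{FPS}, with minimality
added to the conclusion. We use two standard facts about Seiberg--Witten invariants.

\begin{itemize}
\item[(i)] A simply connected manifold with $b^+=1$ has two invariants, one for each
chamber. They are bounded functions on characteristic classes, they differ by at most
$1$, and orientation-preserving diffeomorphisms preserve them up to sign and interchange
\cite{KM}, \cite[\S2.4]{GS}.
\item[(ii)] (Taubes \cite{T1,T2,T3}.) Let $(Z,\omega)$ be symplectic, with $b^+>1$ and
canonical class $K$. Then $\SW_Z(K)=\pm1$, and no other basic class $\kappa$ has
$\kappa\cdot\omega=K\cdot\omega$. If $K-2A$ is basic and $A\ne0$, then $A$ is
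represented by an embedded symplectic surface whose components of negative square are
spheres of square $-1$. In particular $A^2\ge0$ if $Z$ is minimal.
\end{itemize}

\begin{prop}\label{family}
Let $\La$ be a marked Lagrangian torus in a minimal symplectic $4$-manifold $Z$, and
suppose that some class in $H_2(Z;\Z)$ has intersection number $1$ with $\La$. Suppose
that for every $n\ge0$ the result $X_n$ of $n$-surgery on $\La$ is simply connected and
has $b^+=1$. Then $X_n$ is minimal for all large $n$, and the $X_n$ fall into infinitely
many diffeomorphism types.
\end{prop}

\begin{proof}
The class of $\La$ is nonzero over $\R$, has square $0$, and is orthogonal to $\omega$;
so $b^+(Z)>1$. Let $M$ be the exterior of $\La$. The core in $X_n$ is nullhomologous by
Lemma~\ref{null}. Hence $H_1(Z)=H_1(M)=\Z$, and $H_2(M)$ maps onto each of the
unimodular lattices $H_2(X_n)$ and $\La^\perp/\Z\La$. Both are thus the quotient of
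$H_2(M)$ by its radical, and we identify them. For a characteristic class
$\kappa\in\La^\perp$ with image $\bar\kappa$, the formula of Morgan, Mrowka, and Szab\'o
\cite{MMS} (see also \cite[\S3]{FS2}) states that, in corresponding chambers,
\[
\SW_{X_n}(\bar\kappa)=\pm\SW_{X_0}(\bar\kappa)\pm n\,f(\kappa),
\qquad f(\kappa)=\sum_{r\in\Z}\SW_Z(\kappa+2r\La).
\]
By (i), there is a constant $C$, independent of $n$, $\kappa$, and the chamber, such
that $|\SW_{X_n}(\bar\kappa)|$ is within $C$ of $n\,|f(\kappa)|$. Because $\La$ is
Lagrangian, $K\cdot\La=\omega\cdot\La=0$, and (ii) gives $f(K)=\pm1$. So the invariant
$\max|\SW_{X_n}|$ tends to infinity with $n$.

Now let $n>2C$, and suppose that $X_n$ contains a sphere of square $-1$. Lift its class
to $e\in\La^\perp$. Reflection in the sphere is realized by a diffeomorphism, and it
takes $\bar K$ to the image $\bar K'$ of $K'=K+2(K\cdot e)e$. Thus
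$|\SW_{X_n}(\bar K')|\ge n-C>C$, and so $f(K')\neq0$. Some $K'+2r\La$ is therefore basic
for $Z$. This class is $K-2A$ with $A=-(K\cdot e)e-r\La$. Since $K\cdot e$ is odd,
$A^2=-(K\cdot e)^2<0$, contrary to (ii).
\end{proof}

\section{A pair of tori in a product of surfaces}\label{Pair}

Write $T$ for the $2$-torus. Let $P$ and $P'$ be copies of $T$ with an open disk
removed, with basepoints on their boundaries. Let $s,t$ and $u,v$ be the usual simple
loops generating their fundamental groups, so that $\partial P=[s,t]$ and
$\partial P'=[u,v]$. In the interiors, take two disjoint parallel copies $s',s''$ of
$s$, and parallel copies $u',v'$ of $u,v$. The \emph{standard pair} in $P\x P'$ consists
of the disjoint Lagrangian tori
\[ \La_u=s'\x u',\qquad \La_v=s''\x v', \]
marked by $u'$ and $v'$. Note that the two factors play different roles. The relations
in the next lemma are among those found by Baldridge and Kirk \cite{BK}.

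\begin{lem}\label{relations}
After any integer surgeries on the standard pair, the following hold in the fundamental
group. The element $s$ commutes with $u$ and $v$, and $v$ lies in the subgroup generated
by $t$ and $u$. In any quotient in which $t$ commutes with $u$, the elements $u$, $v$
and the meridians of $\La_u$, $\La_v$ are all trivial.
\end{lem}

\begin{proof}
The based tori $s\x u$ and $s\x v$ miss the pair, which proves the first claim. The
torus $t\x u$ misses $\La_u$ and crosses $\La_v$ once. Join the crossing point to the
basepoint within $t\x u$ as follows: move along $t$ in the direction which avoids $s'$,
and then along $u$ across the annulus between $v'$ and $v$. Dragging $v'$ along this
path carries its pushoff to $v$ without meeting the pair. The meridian $\mu_v$, based by
the same path, encircles the puncture of $t\x u$, so it is conjugate to $[t,u]^{\pm1}$
within $\langle t,u\rangle$. The surgery makes $v$ a power of $\mu_v$. In the same way
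$u$ is a power of $\mu_u$, which is conjugate to $[t,v]^{\pm1}$. So
$v\in\langle t,u\rangle$, and the relation $[t,u]=1$ kills in turn $\mu_v$, $v$,
$\mu_u$, and $u$.
\end{proof}

Recall that Dehn surgery on a curve in a two-sided surface in a $3$-manifold, with the
surface framing, amounts to cutting along the surface, attaching a $2$-handle to each
side along the curve, and regluing. We use this twice, first to undo the Bing double
surgeries of \cite{Pin}.

\begin{lem}\label{zero}
The $0$-surgeries on the standard pair in $P\x P'\subset T\x P'$ turn $T\x P'$ into
$T\x D^2$, relative to the boundary.
\end{lem}

\begin{proof}
The operation is the product of the $s$-circle with Dehn surgeries on copies of $u'$ and
$v'$ in two fibers of $S^1\x P'$. Cutting along these fibers leaves two copies of
$I\x P'$. Each receives a $2$-handle along $u'$ at one end and a $2$-handle along $v'$
at the other. These cancel the two $1$-handles of $I\x P'$. So each copy becomes a ball,
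bounded by $I\x\partial P'$ and two disks; that is, it becomes $I\x D^2$. Regluing gives
$S^1\x D^2$.
\end{proof}

\section{Neck surgery}\label{Neck}

Let $Y$ and $Y'$ be closed $4$-manifolds, each containing a framed copy of the genus $2$
surface $\Sig$. The \emph{sum} $Y\#_\Sig Y'$ is formed by joining the two exteriors by a
\emph{neck} $\Sig\x S^1\x[0,1]$, where $S^1$ is the meridian. A \emph{neck torus} is one
of the form $\gamma\x S^1\x\{r\}$, with $\gamma$ a simple closed curve. A \emph{cut
system} is a pair of disjoint simple closed curves on $\Sig$ with connected complement.
Call $\Sig\subset Y$ \emph{good} if its meridian is nullhomotopic in its exterior and
some cut system generates $\pi_1(Y)$. We use this term only when $\pi_1(Y)=\Z^2$.

\begin{prop}\label{neck}
Suppose that $\Sig$ is good in both $Y=(S^2\x T)\#\,i\,\CPb$ and
$Y'=(S^2\x T)\#\,j\,\CPb$, where $i\ge0$ and $1\le j\le7$. Then every sum $Y\#_\Sig Y'$
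contains a link of neck tori on which surgery gives $R_{i+j+1}$.
\end{prop}

\begin{proof}
Any mapping class of $\Sig$ is a product of Dehn twists, and regluing $\Sig\x[0,1]$
along a level by a Dehn twist is a Dehn surgery on a curve in that level \cite{L}.
Taking the product with $S^1$, we can change the gluing by any mapping class using
surgeries on neck tori at distinct levels. We may therefore assume that the gluing
matches the two given cut systems. Call the common cut system $\alpha_1,\alpha_2$.

At a new level, perform $S^1$ times the Dehn surgeries on $\alpha_1$ and $\alpha_2$ with
the surface framing, and call the result $N$. Let $H$ be $\Sig\x I$ with $2$-handles
attached along $\alpha_1$ and $\alpha_2$, a cobordism from $\Sig$ to $S^2$. The Dehn
surgeries replace $\Sig\x[0,1]$ by two copies of $H$ joined along $S^2$. Hence
\[
N=W\cup_{S^2\x S^1}W',\qquad W=(Y\smallsetminus\Sig\x \mathring D^2)\cup(H\x S^1),
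\]
with $W'$ defined in the same way from $Y'$. There are two evident ways to close up $W$:
\[ \wh Y=W\cup(B^3\x S^1),\qquad Y^*=W\cup(S^2\x D^2). \]

We first identify $Y^*$. It is the upper boundary of $(Y\x I)\cup(H\x D^2)$, which is
$Y\x I$ with two $5$-dimensional $2$-handles attached. So $Y^*$ is the result of surgery
on the loops $\alpha_1$ and $\alpha_2$ in $Y$. These form a basis of $\pi_1(T)$, and we
give $B^3\x T$ a handle decomposition with one $0$-handle, two $1$-handles representing
this basis, and one $2$-handle. Homotopic links in a $4$-manifold are isotopic, so we
may move the loops away from the blowups until they run geometrically once over the
respective $1$-handles in $S^2\x T=\partial(B^3\x T)$. Whatever their framings,
$2$-handles attached along them cancel the $1$-handles and leave a $B^3$-bundle over
$S^2$. Thus $Y^*\cong S\#\,i\,\CPb$. Here and below, $S$ denotes an $S^2$-bundle over
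$S^2$, not necessarily the same one each time.

Next, the circle $0\x S^1\subset\wh Y$ is homotopic to the meridian of $\Sig$. It is
therefore nullhomotopic, and so isotopic to a standard circle in a ball. Its exterior
$W$ is thus $\wh Y\#\,(S^2\x D^2)$, by a diffeomorphism which is a map of $S^2$-bundles
on the boundary $S^2\x S^1$. The same holds for $W'$. Two copies of $S^2\x D^2$ glued by
such a map form an $S^2$-bundle over $S^2$. Applying this to $N$, $Y^*$, and $Y'^*$
gives
\[
N\cong\wh Y\#\,\wh Y'\#\,S,\qquad \wh Y\#\,S\cong S\#\,i\,\CPb,\qquad
\wh Y'\#\,S\cong S\#\,j\,\CPb .
\]
In particular $\wh Y'$ is simply connected, and its form is odd because its signature
$-j$ is not divisible by $8$. The two $S^2$-bundles become diffeomorphic after connected
sum with any simply connected manifold with odd form \cite[\S5.2]{GS}, such as $\wh Y'$
or $\CPb$. So we need not distinguish between them in the calculation
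\[
N\cong\wh Y\#\,(\wh Y'\#\,S)\cong(\wh Y\#\,S)\#\,j\,\CPb\cong S\#\,(i+j)\,\CPb
\cong R_{i+j+1}.\qedhere
\]
\end{proof}

\section{Five pieces and their fundamental groups}\label{Pieces}

For $j=0,\dots,4$ we describe a symplectic manifold $Y_j$, with Euler characteristic $j$
and signature $-j$, containing a symplectic surface $\Sig$ of genus $2$ and square $0$.
The first is $Y_0=\Sig\x T$, with the surface $\Sig\x pt$.

Let $\beta\subset D^2\x T$ be the product of the $v$-circle with the closed $2$-strand
braid with one crossing in $D^2\x S^1$. This torus double covers $T$. It is symplectic
for a product form, because its projection to $D^2$ has rank at most $1$. We confine the
braiding to a thin annulus of $T$ parallel to $v$, so that over the complementary
annulus $V$ the torus $\beta$ consists of two sheets $pt\x V$. Consider the following
configurations, in which the second coordinate of $T\x pt$ or $S^2\x pt$ lies in $V$,
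and the two tori in $S^2\x T$ are disjoint.
\[
\begin{array}{c|c|l|c}
j&\text{ambient manifold}&\text{configuration}&\text{square}\\ \hline
1&T\x T&(T\x pt)\cup\beta&4\\
2&T\x T&(T\x pt)\cup(pt\x T)&2\\
3&S^2\x T&(pt\x T)\cup(S^2\x pt)\cup\beta&6\\
4&S^2\x T&(pt\x T)\cup(S^2\x pt)\cup(pt'\x T)&4
\end{array}
\]
When $\beta$ is present, blow up one of the two double points on it; this lowers the
square by $4$. Smooth the remaining double points symplectically to get a surface of
genus $2$, and blow up points on this surface until its square is $0$. This takes $j$
blowups in all and defines $(Y_j,\Sig)$.

Each piece has a collection of \emph{inner tori}, disjoint from $\Sig$. For $j=0$, split
$\Sig$ into punctured tori $P_1$ and $P_2$, write its exterior as $\Sig\x P_3$, and take
the standard pairs in $P_1\x P_3$ and in $P_3\x P_2$, with the factors in these orders.
For $j=1,2$, take the standard pair in a copy of $P\x P'\subset T\x T$ which misses the
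configuration. For $j=3,4$ there are no inner tori.

Generators $a_1,b_1,a_2,b_2$ of $\pi_1(\Sig)$ are \emph{standard} if they arise from a
splitting of $\Sig$ into two oriented punctured tori, as $s,t$ and $u,v$ do in
Section~\ref{Pair}. Any two standard systems are related by an orientation-preserving
diffeomorphism. Given a framing of $\Sig$, we use the same letters for their pushoffs.

\begin{lem}\label{groups}
The surface $\Sig\subset Y_j$ has a framing and standard generators such that, after any
integer surgeries on the inner tori, the fundamental group $G_j$ of its exterior has the
following properties.
\begin{enumerate}
\item[(a)] It is normally generated by $a_1$ and $b_1$.
\item[(b)] If $j\ge1$, then $[a_1,b_2]=1$.
\item[(c)] If $j=0$ or $2$, then $a_2=b_2=1$ in any quotient in which $[a_2,b_1]=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The cases $j=3,4$.} An exceptional sphere meets $\Sig$ once, so the meridian is
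trivial and $G_j=\pi_1(S^2\x T)$ is free abelian on $u,v$. The two tori of the
configuration provide generators with
\begin{equation}\label{abelian}
(a_1,b_1,a_2,b_2)=(u,v,u^2,v)\ \text{ in }G_3,\qquad
(a_1,b_1,a_2,b_2)=(u,v,u,v)\ \text{ in }G_4.
\end{equation}

\emph{The case $j=0$.} Use the product framing, and let $c,d$ be the generators for
$P_3$. Lemma~\ref{relations} applies to the first pair with $(s,t,u,v)=(a_1,b_1,c,d)$,
and to the second with $(s,t,u,v)=(c,d,a_2,b_2)$. Thus $d\in\langle b_1,c\rangle$, and
$a_2$ commutes with $c$. If $a_2$ also commutes with $b_1$, then it commutes with $d$,
and the second pair gives $a_2=b_2=1$. This is (c). If $a_1=b_1=1$, then the first pair
gives $c=d=1$, the second gives $a_2=b_2=1$, and all four meridians die. What remains is
a quotient of $\pi_1(\Sig\x P_3)$ in which all the generators are trivial. This is (a).

\emph{The cases $j=1,2$.} Give the disks complementary to $P$ and $P'$ complex
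coordinates $|z|\le1$ and $|w|\le1$, with the basepoints at $z=1$ and $w=1$. For $j=2$
take the configuration to be $(T\x0)\cup(0\x T)$. For $j=1$ take it to be
$(T\x0)\cup\beta$, where $\beta\subset\{|z|<1\}\x T$ has the sheets
$\{0,-\frac12\}\x V$, and $V$ contains both $v$ and the disk $|w|\le1$; the point to be
blown up is $(-\frac12,0)$. In both cases smooth the double point $(0,0)$ to
\[ zw=\epsilon\,\rho(|z|^2+|w|^2), \]
where $\epsilon>0$ is small and $\rho$ is a nonincreasing cutoff function with small
support.

The surface $\Sig$ now meets the real square $[0,1]^2$ in an arc $\gamma$ from $(1,0)$
to $(0,1)$. It is the union of $P\x0$, an annulus spanned by $\gamma$, and a punctured
torus which contains $0\x(V\cap P')$ and which can be identified with $P'$ by a map
extending the identity of $V\cap P'$. Using $\gamma$ to join the basepoints, we obtain
standard generators with $a_1=s\x0$, $b_1=t\x0$, and $b_2=0\x v$. Let $\Delta$ be the
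part of the square between $\gamma$ and the corner $(1,1)$. The set
\[ \big((s\cup t)\x[0,1]\big)\ \cup\ \Delta\ \cup\ \big([0,1]\x v\big) \]
misses the inner tori, and meets $\Sig$ only in these three loops and $\gamma$. (For
$j=2$ we choose the blowup points away from it.) It provides a homotopy which pushes the
three based loops off $\Sig$ and carries them to $s,t,v\subset P\x P'$. Since they are
part of a basis of $H_1(\Sig)$, some framing of $\Sig$ induces this pushoff. Then
$a_1=s$, $b_1=t$, and $b_2=v$ in $G_j$. For $j=2$ we include the strip $[0,1]\x u$ as
well, and get $a_2=u$.

Now (b) and (c) are contained in Lemma~\ref{relations}. By the same lemma, killing $s$
and $t$ kills $u$, $v$, and the meridians of the inner tori. It also kills
$[u,v]=1\x\partial P'$, which is a meridian of $\Sig$. What remains is a quotient of
$\pi_1(T\x T)$ in which all the generators are trivial. This is (a).
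\end{proof}

\begin{lem}\label{ruled}
The $0$-surgeries on all the inner tori turn $Y_j$ into $(S^2\x T)\#\,j\,\CPb$, and
$\Sig$ is good in this manifold.
\end{lem}

\begin{proof}
For $j=3,4$ there is no surgery, the meridian is trivial, and by \eqref{abelian} we can
use a cut system parallel to $a_1$ and $b_2$.

By Lemma~\ref{zero}, the $0$-surgeries on a standard pair turn $T\x T$ into $T\x S^2$.
This identifies the manifold for $j=1,2$. For $j=0$, surgery on the second pair replaces
$P_2\x T$ by $D^2\x T$. This leaves $(P_1\cup D^2)\x T=T\x T$ with the first pair as a
standard pair, and we conclude as before. In all three cases the surgeries kill the
marked curves, and hence the meridian $[u,v]$ or $[c,d]$ of $\Sig$. They also kill $a_2$
and $b_2$ in the closed manifold; for $j=1,2$, note that these loops are homotopic to
words in $u,v$ within $\{|z|\le1\}\x T$. By Lemma~\ref{groups}(a), $a_1$ and $b_1$
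generate $\pi_1=\Z^2$. The classes $a_1+b_2$ and $b_1+a_2$ have intersection number $0$
and span a summand of $H_1(\Sig)$. They are therefore represented by a cut system, and
this cut system generates $\pi_1$.
\end{proof}

By Gompf's theorem \cite{G2}, any sum $Y_i\#_\Sig Y_j$ formed with an
orientation-preserving identification of the surfaces is symplectic. The form is a
product on the neck, and up to scale it is unchanged away from $\Sig$. Thus the inner
tori and all neck tori are Lagrangian.

\begin{lem}\label{minimal}
Each such sum is minimal.
\end{lem}

\begin{proof}
Usher \cite{U} proved that a symplectic sum along surfaces of positive genus is minimal
unless one summand contains a symplectic sphere of square $-1$ disjoint from the
surface, or is an $S^2$-bundle with the surface as a section. No $Y_j$ is an
$S^2$-bundle, and $Y_0$ is aspherical. Let $E_r$ be the exceptional classes. In $Y_1$
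and $Y_2$ the only spherical classes of square $-1$ are $\pm E_r$. In $Y_3$ and $Y_4$
they are $mF\pm E_r$, where $F=[S^2\x pt]$, and for a symplectic sphere the adjunction
formula leaves only $E_r$ and $F-E_r$. By construction $\Sig\cdot E_r>0$, and
$\Sig\cdot F>\Sig\cdot E_r$ for $j=3,4$. So every such sphere meets $\Sig$.
\end{proof}

\section{Exotic rational surfaces}\label{Exotic}

Our model for $R_k$ is a sum $Q_k=Y_i\#_\Sig Y_j$ with $i+j+1=k$, chosen as follows.
\[
\begin{array}{c|cccccccc}
k&2&3&4&5&6&7&8&9\\ \hline
(i,j)&(0,1)&(0,2)&(2,1)&(2,2)&(2,3)&(2,4)&(4,3)&(4,4)
\end{array}
\]
It has Euler characteristic $k+3$ and signature $1-k$. A simply connected manifold
obtained from $Q_k$ by torus surgeries therefore has $b^+=1$ and $b^-=k$. Its form is
odd by Rokhlin's theorem, so it is homeomorphic to $R_k$ by Freedman's theorem \cite{F}.
It remains to choose the gluing and a torus $\La$ for Proposition~\ref{family}. We use
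the framings and generators of Lemma~\ref{groups}, with primes on those of the second
piece.

\subsection{$\CP\#\,k\,\CPb$ for $k=2,\dots,7$}
Glue so as to exchange the two halves of $\Sig$:
\[ (a_1,b_1,a_2,b_2)=(a_2',b_2',a_1',b_1'). \]
Let $\La$ be the torus $\La_v$ of one of the standard pairs. The torus $t\x u$ meets it
once and misses the other inner tori.

\begin{lem}\label{small}
For $k\le7$, any integer surgeries on all the inner tori of $Q_k$ give a simply
connected manifold.
\end{lem}

\begin{proof}
The fundamental group is generated by the images of $G_i$ and $G_j$. We apply
Lemma~\ref{groups}. By (b) for $G_j$, we have $[a_2,b_1]=[a_1',b_2']=1$. By (c) for
$G_i$, it follows that $a_2=b_2=1$; that is, $a_1'=b_1'=1$. By (a), the image of $G_j$
is trivial. Hence $a_1=b_1=1$, and by (a) the image of $G_i$ is trivial too.
\end{proof}

\subsection{$\CP\#\,8\,\CPb$ and $\CP\#\,9\,\CPb$}
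Here there are no inner tori. For $k=8$, glue each generator to its primed counterpart.
For $k=9$, first apply the Dehn twist which replaces $a_2'$ by $a_2'b_2'$, and then do
the same. Let $\lambda$ be a simple closed curve in the first half of $\Sig$ which is
homologous to $a_1+b_1$ and crosses $b_1$ once. Let $\La$ be a neck torus over
$\lambda$, marked by $\lambda$.

\begin{lem}\label{large}
For $k=8,9$, some immersed sphere in $Q_k$ meets $\La$ transversely in one point, and
every $n$-surgery on $\La$ gives a simply connected manifold.
\end{lem}

\begin{proof}
By \eqref{abelian}, $\pi_1(Q_k)$ is generated by $a_1$ and $b_1$. The first piece gives
$a_2=a_1$. The second gives $a_2=a_1^2$ if $k=8$, and $a_2=a_1b_1$ if $k=9$. So one of
$a_1,b_1$ is trivial, and $\pi_1(Q_k)$ is cyclic, generated by $\lambda$.

The loop $b_1b_2^{-1}$ crosses $\lambda$ once, and by \eqref{abelian} it is
nullhomotopic in both exteriors. Joining the two nullhomotopies across the neck gives
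the required sphere. The meridian of $\La$ is therefore trivial in the complement of
$\La$. So this complement has the same fundamental group as $Q_k$, and every $n$-surgery
kills its generator.
\end{proof}

\subsection{The main theorem}
We can now put the two kinds of surgery together.

\begin{thm}\label{Main}
For each $k=2,\dots,9$, the manifold $\CP\#\,k\,\CPb$ contains a link of nullhomologous
tori such that surgeries on this link produce infinitely many pairwise nondiffeomorphic
minimal $4$-manifolds, all homeomorphic to $\CP\#\,k\,\CPb$.
\end{thm}

\begin{proof}
Let $Z$ be the result of $1$-surgery on each inner torus of $Q_k$ other than $\La$.
These are Luttinger surgeries, so $Z$ is symplectic, and it is minimal by
Lemma~\ref{minimal}. In $Z$ the torus $\La$ is Lagrangian and meets a closed surface
once. By Lemmas~\ref{small} and~\ref{large}, each manifold $X_n$ obtained by $n$-surgery
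on $\La\subset Z$ is simply connected, and hence homeomorphic to $R_k$. By
Proposition~\ref{family}, infinitely many of the $X_n$ are minimal and pairwise
nondiffeomorphic.

On the other hand, by Lemma~\ref{ruled} and Proposition~\ref{neck}, the $0$-surgeries on
the inner tori, together with surgeries on a link of neck tori, turn $Q_k$ into $R_k$.
When $k=8$ or $9$, we place these neck tori at levels different from that of $\La$.

Let $L\subset Q_k$ be the Lagrangian link formed by the inner tori, $\La$, and these
neck tori. Allowing trivial surgeries on some components, we have obtained $R_k$ and all
the $X_n$ by filling in the exterior of $L$. Hence each $X_n$ is obtained by surgery on
the link of core tori in $R_k$. These tori are nullhomologous by Lemma~\ref{null}.
\end{proof}

\section{Final remarks}

The price of this proof is a larger link. The links of \cite{Pin} have at most six
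components, while ours include the additional neck tori, whose number we have not tried
to minimize. In \cite{FS2}, Fintushel and Stern go further and show that one torus is
enough for $k=3$, and they indicate that the same is true for $2\le k\le7$.

\begin{quest}
Can infinitely many minimal manifolds homeomorphic to $\CP\#\,8\,\CPb$ be obtained by
surgeries on a single nullhomologous torus in it?
\end{quest}

\end{document}
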